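\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\ga}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\tb}{\tilde\beta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Lax operator algebras and formal Laurent series]
{Central extensions of Lax operator algebras via formal Laurent series}
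\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlichenmaier and Sheinman classified the local cocycles of Lax operator
algebras, and with them the almost-graded central extensions. A short proof
of their theorem is given. A local cocycle extends by continuity to the
formal Laurent series at one marked point. There the constant matrices act,
and the classification follows from the lemmas of Whitehead and Schur.
Neither root systems nor an induction over the degree are needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

In this article we give a short proof of the theorem of M.~Schlichenmaier
and O.~Sheinman \cite[Theorem 3.8]{SS} on the almost-graded central
extensions of Lax operator algebras.

These algebras were defined by I.~Krichever and O.~Sheinman \cite{KS},
starting from the Lax operators on algebraic curves of \cite{Kr}. A Lax
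operator algebra $\gb$ consists of meromorphic functions on a compact Riemann
surface with values in a classical Lie algebra $\g$. Poles of any order are
admitted at two points $P_\pm$, and poles of a special shape at finitely many
further points, the weak singularities. The orders at $P_\pm$ define an
almost-grading in the sense of Krichever and Novikov \cite{KN}. The central
extensions which inherit it come from the so-called local cocycles.

For loop algebras with simple $\g$ the uniqueness of the central extension is
due to H.~Garland \cite{Gar}. Tensor products of $\g$ with commutative
algebras were treated by Ch.~Kassel \cite{Kas}, and local cocycles of
Krichever--Novikov algebras by Schlichenmaier \cite{Scoc,Saff}. The theorem of
\cite{SS} says that for simple $\g$ the local cohomology classes of $\gb$ form
a line, and that each has exactly one local representative invariant under the
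algebra $\La$ of meromorphic vector fields. For $\gl(n)$ a second cocycle
appears.

The proof in \cite{SS} consists of two separate recursions, both carried out
modulo terms of higher degree. The first treats $\La$-invariant cocycles and
is supplemented by \cite{Scoc} for the scalar matrices. The second treats
cohomology classes by working through the relations of a Chevalley basis. The
multi-point version \cite{Smul} follows the same plan, and the general
construction in \cite{Shgr} refers to these two articles for uniqueness.

The source of the difficulty is that $\gb$ is not graded and in general does
not contain the constants $\g$. Our observation is that both defects can be
removed at the outset. The algebra $\gb$ is dense in the algebra $\g((z))$ of
formal Laurent series at $P_+$, and a local cocycle is continuous. On
$\g((z))$ the classical argument for loop algebras applies: make the cocycle
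invariant under the constants and solve one scalar equation. We take this
argument from Pressley and Segal \cite[Section 4.2]{PS}, with Whitehead's lemma
in place of averaging, and give it in full. (An analogy between
$\La$-invariance and the setting of \cite{PS} is noted in
\cite[Remark 6.8]{Ssur}.) The scalar matrices lead to the same equation. The
statements on $\La$-invariant cocycles need no classification of their own, as
the Leibniz rule shows that an invariant coboundary is zero.

The content is as follows. Section~\ref{S:alg} fixes the set-up. The facts
needed about weak singularities are obtained there from one conjugation. This
device is not new: it is a form of the description by gradings due to
E.~Vinberg and Sheinman \cite{Shgr}, see also \cite{Kr,Shham}.
Section~\ref{S:coc} introduces the two geometric cocycles and states the main
theorem. Sections~\ref{S:ext} and~\ref{S:uni} contain the classification and
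replace Sections 4 and 5 of \cite{SS}. From the theory of Lax operator algebras
we take only the almost-grading \cite{KS}, which is needed to state the
theorem. No result of \cite{SS} is used.

\section{The algebras and their almost-grading}\label{S:alg}

\subsection{The algebras}
Let $\g$ be one of $\gl(n)$, $\sln(n)$ ($n\ge2$), $\so(n)$ ($n=3$ or $n\ge5$),
$\spn(2n)$. These are the cases in which $\g':=[\g,\g]$ is simple. The
restrictions on $n$ are implicit in \cite{SS}. The form $\tr(XY)$ is invariant,
and non-degenerate on $\g$ and on $\g'$. On the defining representation $V$
put $(u,v)=u^t\sigma v$, where $\sigma$ is the matrix of the symplectic form
for $\spn(2n)$ and the unit matrix $I$ otherwise. Put $\eps=0$ for $\gl(n)$ and
$\sln(n)$, $\eps=-1$ for $\so(n)$, and $\eps=1$ for $\spn(2n)$.

Let $\Sigma$ be a compact Riemann surface of genus $g$ with two marked points
$P_\pm$, and let $W\subset\Sigma\setminus\{P_+,P_-\}$ be finite. Each point of
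$W$ carries a vector $\alpha\in V$, with $(\alpha,\alpha)=0$ in the case of
$\so(n)$. At points with $\alpha=0$ all objects are simply required to be
holomorphic, so we delete such points from $W$. For a point of $W$, with local
coordinate $w$, set
\[
R(\beta)=(\alpha\beta^t+\eps\,\beta\alpha^t)\,\sigma,\qquad \beta\in V.
\]
We call a $\g$-valued germ $L=\sum_{k\ge-2}L_kw^k$ \emph{admissible} if
\begin{equation}\label{E:adm}
L_{-1}=R(\beta)\ \text{ for some $\beta$ with }(\beta,\alpha)=0,
\qquad L_0\alpha\in\C\alpha,
\end{equation}
and $L_{-2}=0$. For $\spn(2n)$ the condition $L_{-2}=0$ is replaced by
\begin{equation}\label{E:admsp}
L_{-2}\in\C\,\alpha\alpha^t\sigma,\qquad (\alpha,L_1\alpha)=0.
\end{equation}
The \emph{Lax operator algebra} $\gb$ is the space of $\g$-valued meromorphic
functions on $\Sigma$ which are holomorphic outside $W\cup\{P_+,P_-\}$ and
admissible at each point of $W$, with the point-wise commutator.

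Denote by $\A$ and $\La$ the spaces of meromorphic functions and vector fields
with poles at most at $P_\pm$. For $\g=\gl(n)$ the \emph{scalar subalgebra} of
$\gb$ is $\A I$. We fix a coordinate $z$ at $P_+$. The symbols $\ord$ and
$\res$ without a subscript refer to $P_+$. Since the pole order at $P_-$ is
unrestricted, the Riemann--Roch theorem provides elements of $\A$ and of $\La$
with any given leading term at $P_+$.

\subsection{The almost-graded structure}
The almost-grading of \cite[Section 3]{KS} is a decomposition
$\gb=\bigoplus_{m\in\Z}\gb_m$. We use two of its properties.
\begin{itemize}
\item[(G1)] The elements of $\gb_m$ have order $\ge m$ at $P_+$, and taking the
coefficient of $z^m$ is an isomorphism $\gb_m\to\g$.
\item[(G2)] There is a constant $c$ such that $\ord_{P_-}L\ge-m-c$ for all $m$
and all $L\in\gb_m$.
\end{itemize}
For simple $\g$ and generic data, $\gb_m$ is defined by $\ord L\ge m$ and
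$\ord_{P_-}L\ge-m-g$, and \cite[Theorem 3.1]{KS} states that $\gb$ is the
direct sum of these spaces and that $\dim\gb_m=\dim\g$. This gives (G1), since
the kernel of the map lies in $\gb_m\cap\gb_{m+1}=0$. For $\gl(n)$ one adds the
line $\C A_mI$, where $A_m=z^m+\cdots$ is the Krichever--Novikov basis of $\A$.
For $W=\emptyset$ one takes $\gb_m=\g A_m$. Genericity plays no further role:
everything below holds for any decomposition with (G1) and (G2).

\subsection{Module structure over $\A$ and $\La$}
A \emph{connection form} is a $\g$-valued meromorphic $1$-form $\w$,
holomorphic outside $W\cup\{P_+,P_-\}$, such that at each point of $W$
\begin{equation}\label{E:conn}
\w=\Big(\frac hw+B\Big)dw,\qquad h=R(\tb),\quad (\tb,\alpha)=1,
\end{equation}
with $B$ holomorphic and admissible. For $\sln(n)$ one uses the connection
forms of $\gl(n)$. Passing to their traceless parts would not change the
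operators below. Only finitely many Laurent coefficients are constrained, so
connection forms exist by the Riemann--Roch theorem. We fix one and put
\[
\nabla L=dL+[\w,L],\qquad \nabla_eL=(\nabla L)(e)\quad\text{for } e\in\La.
\]
By the Jacobi identity $\nabla_e$ is a derivation of the commutator.

\begin{lemma}\label{L:conj}
At a point of $W$ the matrix $h$ is diagonalizable with integer eigenvalues. A
$\g$-valued meromorphic germ $L$ is admissible if and only if
$L^\sharp:=w^hLw^{-h}$ is holomorphic.
\end{lemma}
\begin{proof}
For $\gl(n)$ and $\sln(n)$ the matrix $h=\alpha\tb^t$ is a projection onto
$\C\alpha$. Write $L$ in blocks with respect to $V=\C\alpha\oplus\ker h$. Then
$L^\sharp$ is holomorphic if and only if the blocks have orders at least
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. This says that
the pole is at most simple, $L_{-1}V\subseteq\C\alpha$, $L_{-1}\alpha=0$ and
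$L_0\alpha\in\C\alpha$, which is admissibility. The cases $\so(n)$ and
$\spn(2n)$ are done in Appendix~\ref{S:app}.
\end{proof}

\begin{proposition}\label{P:reg}
The space $\gb$ is closed under the commutator, under multiplication by $\A$,
and under $\nabla_e$ for $e\in\La$. For $L,L'\in\gb$ the function $\tr L$ and
the form $\tr(L\,\nabla L')$ have poles at most at $P_\pm$.
\end{proposition}
\begin{proof}
At a point of $W$ the map $L\mapsto L^\sharp$ preserves products and traces,
and \eqref{E:conn} gives $(\nabla L)^\sharp=dL^\sharp+[B^\sharp,L^\sharp]\,dw$.
Now apply Lemma~\ref{L:conj}.
\end{proof}

\section{Cocycles}\label{S:coc}

\subsection{Geometric cocycles}
A \emph{cocycle} is an antisymmetric bilinear form $\ga$ with
\begin{equation}\label{E:coc}
\ga([L,L'],L'')+\ga([L',L''],L)+\ga([L'',L],L')=0.
\end{equation}
The \emph{coboundaries} are the cocycles $\delta\phi(L,L')=\phi([L,L'])$, where
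$\phi$ is a linear form. Cocycles modulo coboundaries classify the
one-dimensional central extensions. A cocycle of $\gb$ is
\emph{$\La$-invariant} (with respect to $\w$) if
\begin{equation}\label{E:inv}
\ga(\nabla_eL,L')+\ga(L,\nabla_eL')=0
\end{equation}
for all $e\in\La$ and $L,L'\in\gb$. Following \cite{KS,SS} we set
\[
\ga_{1,\w}(L,L')=\res\tr(L\,\nabla L'),\qquad
\ga_2(L,L')=\res(\tr L\cdot d\tr L').
\]
The form $\ga_2$ is zero unless $\g=\gl(n)$. By the invariance of the trace
form,
\begin{equation}\label{E:flat}
\ga_{1,\w}(L,L')=\res\tr(L\,dL')-\res\tr(\w\,[L,L']).
\end{equation}

\begin{proposition}\label{P:geo}
The forms $\ga_{1,\w}$ and $\ga_2$ are $\La$-invariant cocycles.
\end{proposition}
\begin{proof}
Exact differentials have no residue. Hence the identities
\begin{align*}
d\tr(LL')&=\tr(L\,\nabla L')+\tr(L'\,\nabla L),\\
d\tr([L,L']L'')&=\tr([L,L']\nabla L'')+\tr([L',L'']\nabla L)
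 +\tr([L'',L]\nabla L')
\end{align*}
show that $\ga_{1,\w}$ is a cocycle. In the same way $\ga_2$ is antisymmetric,
and it satisfies \eqref{E:coc} because commutators are traceless. The forms
$\tr(\nabla_eL\cdot\nabla L')$ and $\tr(\nabla_eL)\,d\tr L'$ are symmetric in
$L$ and $L'$. Together with antisymmetry this gives \eqref{E:inv}.
\end{proof}

\subsection{Local cocycles}
A cocycle is \emph{local} if there is an $S$ such that $\ga(\gb_k,\gb_m)=0$ for
$|k+m|>S$. A cohomology class is local if it contains a local cocycle.

\begin{proposition}[cf.\ \cite{KS,SS}]\label{P:loc}
The cocycles $\ga_{1,\w}$ and $\ga_2$ are local.
\end{proposition}
\begin{proof}
Let $L\in\gb_k$ and $L'\in\gb_m$. By (G1) and (G2) the two defining $1$-forms
have order $\ge k+m-c'$ at $P_+$ and order $\ge-(k+m)-c'$ at $P_-$, where $c'$
depends only on $c$ and $\w$. By Proposition~\ref{P:reg} they have no other
poles. For $|k+m|\ge c'$ they thus have at most one pole, and its residue is
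zero by the residue theorem.
\end{proof}

\subsection{Main theorem}
For $\g=\gl(n)$ coboundaries vanish on the abelian subalgebra $\A I$. Hence all
cocycles in a class have the same restriction to it.

\begin{theorem}[Schlichenmaier--Sheinman]\label{T:main}
Let $\w$ be any connection form.

{\rm(a)} Let $\g$ be simple. Then the class of $\ga_{1,\w}$ is a basis of the
space of local cohomology classes of $\gb$. The local $\La$-invariant cocycles
are exactly the multiples of $\ga_{1,\w}$.

{\rm(b)} Let $\g=\gl(n)$. Then the classes of $\ga_{1,\w}$ and $\ga_2$ are a
basis of the space of those local classes whose restriction to the scalar
subalgebra is $\La$-invariant. The local $\La$-invariant cocycles are exactly
the linear combinations of $\ga_{1,\w}$ and $\ga_2$.
\end{theorem}
\begin{proof}
The named cocycles are $\La$-invariant and local by Propositions~\ref{P:geo}
and~\ref{P:loc}. Their classes are linearly independent by
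Proposition~\ref{P:ind} below.

Conversely, let $\ga$ be a local cocycle, in case (b) with $\La$-invariant
restriction to $\A I$. By Proposition~\ref{P:ext} it extends to $\g((z))$, and
there $\ga=a\ga_{1,\w}+b\ga_2+\delta\phi$ by Proposition~\ref{P:class}.
Restricting to $\gb$ gives the statements on classes. If $\ga$ is
$\La$-invariant, then its extension, and hence $\delta\phi$, is invariant on
$\g((z))$. So $\delta\phi=0$ by Proposition~\ref{P:cob}.
\end{proof}

The next argument is the one used in \cite{SS} for $\ga_{1,\w}$.

\begin{proposition}\label{P:ind}
If $a\ga_{1,\w}+b\ga_2$ is a coboundary of $\gb$, then $a=0$. For $\g=\gl(n)$
also $b=0$.
\end{proposition}
\begin{proof}
Given $X\in\g$, choose $L=X+O(z)$ in $\gb$ and $f_\pm\in\A$ with leading terms
$z^{\pm1}$. The elements $f_-L$ and $f_+L$ commute, so every coboundary
vanishes on this pair. By \eqref{E:flat} we get $a\tr(X^2)+b(\tr X)^2=0$. Take
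first $X\in\g'$ with $\tr(X^2)\ne0$, and then, for $\gl(n)$, $X=I$.
\end{proof}

\section{Extension to formal Laurent series}\label{S:ext}

Expansion at $P_+$ embeds $\gb$, $\A$ and $\La$ into $\g((z))$, $\C((z))$ and
$\C((z))\partial$, where $\partial=d/dz$. We write $L_j\to L$ if
$\ord(L_j-L)\to\infty$. All three embeddings have dense image. Indeed, every
leading term occurs in the subspace (for $\gb$ this is (G1)), so the terms of a
given series can be removed one after another.

The formulas for $\nabla_e$, $\ga_{1,\w}$, $\ga_2$ and the proof of
Proposition~\ref{P:geo} remain valid for formal series. A bilinear form on
$\g((z))$, or on $\C((z))I$, will be called \emph{invariant} if it satisfies
\eqref{E:inv} for all $e\in\C((z))\partial$. It is \emph{bounded} if for some
$S$
\begin{equation}\label{E:bd}
\ga(L,L')=0\qquad\text{whenever}\quad \ord L+\ord L'>S.
\end{equation}
For a bounded form the value $\ga(L,L')$ does not change if both series are
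truncated at a sufficiently high power of $z$. Such a form is therefore
determined by its values on the monomials $Xz^m$.

\begin{proposition}\label{P:ext}
Every local cocycle $\ga$ of $\gb$ extends to a bounded cocycle of $\g((z))$.
If $\ga$ is $\La$-invariant, then the extension is invariant. If $\g=\gl(n)$
and $\ga$ is $\La$-invariant on $\A I$, then the extension is invariant on
$\C((z))I$.
\end{proposition}
\begin{proof}
By (G1) the order of a non-zero element of $\gb$ is the lowest degree occurring
in its homogeneous decomposition. So locality implies \eqref{E:bd} on $\gb$.
Given $L,L'\in\g((z))$, choose $L_j\to L$ and $L_j'\to L'$ with
$L_j,L_j'\in\gb$. The orders of these elements are bounded from below. Hence
\[
\ga(L_i,L_i')-\ga(L_j,L_j')=\ga(L_i-L_j,L_i')+\ga(L_j,L_i'-L_j')=0
\]
for large $i,j$. Define $\ga(L,L')$ as the eventual value of $\ga(L_j,L_j')$.
Interlacing two choices of sequences shows that it does not depend on the
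choice. The extension is bilinear and antisymmetric, and satisfies
\eqref{E:bd}.

We have $[L_j,L_j']\to[L,L']$, and $\nabla_{e_j}L_j\to\nabla_eL$ if $e_j\in\La$
and $e_j\to e$. Both sequences lie in $\gb$. So the identities \eqref{E:coc}
and \eqref{E:inv} pass to the limit. For scalar $L,L'$ we take $L_j,L_j'$ in
$\A I$.
\end{proof}

\section{Uniqueness}\label{S:uni}

\subsection{Uniqueness of the cohomology class}
We use Whitehead's first lemma \cite[Chapter III, \S7]{Jac}: if $M$ is a
finite-dimensional $\g'$-module and $u:\g'\to M$ is a linear map with
$u([X,Y])=X\cdot u(Y)-Y\cdot u(X)$, then there is a $\lambda\in M$ with
$u(X)=X\cdot\lambda$ for all $X$.

\begin{proposition}\label{P:class}
Let $\ga$ be a bounded cocycle of $\g((z))$. For $\g=\gl(n)$ assume that it is
invariant on $\C((z))I$. Then $\ga=a\ga_{1,\w}+b\ga_2+\delta\phi$ with
$a,b\in\C$ and a linear form $\phi$ on $\g((z))$.
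\end{proposition}
\begin{proof}
\emph{Step 1: the constants.} For $X,Y\in\g'$ and $Z\in\g$ the identity
\eqref{E:coc} reads
\[
\ga([X,Y],Zz^m)=\ga(X,[Y,Z]z^m)-\ga(Y,[X,Z]z^m).
\]
For fixed $m$ this is the hypothesis of Whitehead's lemma for the coadjoint
module $M=\g^*$ and $u(X)(Z)=\ga(X,Zz^m)$. So there are $\phi_m\in\g^*$ with
$\ga(X,Zz^m)=\phi_m([X,Z])$. By \eqref{E:bd} we can take $\phi_m=0$ for $m>S$.
Then $\phi(\sum Z_mz^m)=\sum\phi_m(Z_m)$ is a finite sum, and $\delta\phi$ is
bounded. Subtracting $\delta\phi$ does not affect the hypotheses, so we may
assume that $\ga(X,L)=0$ for all $X\in\g'$ and $L\in\g((z))$.

\emph{Step 2: reduction to numbers.} Now \eqref{E:coc} gives
\[
\ga([X,L],L')+\ga(L,[X,L'])=0,\qquad X\in\g'.
\]
Hence $\ga(Yz^k,Zz^m)=\tr(T_{k,m}(Y)Z)$ with an endomorphism $T_{k,m}$ of the
$\g'$-module $\g$. This module is irreducible, or is the sum of the
non-isomorphic irreducible modules $\sln(n)$ and $\C I$. By Schur's lemma
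\begin{equation}\label{E:schur}
\ga(Yz^k,Zz^m)=a_{k,m}\tr(YZ)+b_{k,m}\tr Y\tr Z,
\end{equation}
where we put $b_{k,m}=0$ for simple $\g$. The coefficients are uniquely
determined, hence antisymmetric in $k,m$.

\emph{Step 3: one equation.} We claim that both families of coefficients
satisfy
\begin{equation}\label{E:rec}
c_{k,m}=m\,c_{k+m-1,1}.
\end{equation}
Choose $X,Y,Z\in\g'$ with $\tr([X,Y]Z)\ne0$. The identity \eqref{E:coc} for
$Xz^{l-k-m}$, $Yz^k$, $Zz^m$ becomes
\[
a_{l-k-m,\,k+m}=a_{l-k,\,k}+a_{l-m,\,m}.
\]
So $m\mapsto a_{l-m,m}$ is additive on $\Z$ for each $l$, and
$a_{l-m,m}=m\,a_{l-1,1}$. This is \eqref{E:rec} for $a_{k,m}$. For $\gl(n)$,
the identity \eqref{E:inv} with $e=z^k\partial$, $L=zI$, $L'=z^mI$ is
\eqref{E:rec} for the numbers $\ga(z^kI,z^mI)=na_{k,m}+n^2b_{k,m}$. Hence it
holds for $b_{k,m}$ too.

\emph{Step 4: its solution.} For an antisymmetric solution of \eqref{E:rec} we
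have $0=c_{k,m}+c_{m,k}=(k+m)\,c_{k+m-1,1}$. Thus $c_{k,m}=0$ for $k+m\ne0$,
and $c_{-m,m}=m\,c_{-1,1}$. In other words
$c_{k,m}=c_{-1,1}\res\big(z^k\,d(z^m)\big)$. With $a=a_{-1,1}$ and
$b=b_{-1,1}$, formula \eqref{E:schur} now says that
\[
\ga(L,L')=a\res\tr(L\,dL')+b\,\ga_2(L,L')
\]
for monomials. Both sides are bounded, so they agree everywhere. By
\eqref{E:flat} the first term differs from $a\ga_{1,\w}$ by a coboundary.
\end{proof}

\subsection{Uniqueness of the invariant cocycle}

\begin{proposition}\label{P:cob}
An invariant coboundary $\delta\phi$ of $\g((z))$ is zero.
\end{proposition}
\begin{proof}
As $\nabla_e$ is a derivation, invariance means $\phi(\nabla_e[L,L'])=0$. The
commutators span $\g'((z))$, because $[X,fY]=f\,[X,Y]$ for $X,Y\in\g$ and
$f\in\C((z))$. Hence $\phi(\nabla_eL)=0$ for all $L\in\g'((z))$ and all $e$. By
the Leibniz rule
\[
L=\nabla_{\partial}(zL)-\nabla_{z\partial}L .
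\]
So $\phi$ vanishes on $\g'((z))$, that is, $\delta\phi=0$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\begin{remark}
Of the locality of $\ga$ only the vanishing for $k+m>S$ was used. Also, $\w$
was allowed to have a pole at $P_+$, whereas in \cite{SS} it is taken to be
holomorphic there.
\end{remark}

\appendix
\section{The cases $\so(n)$ and $\spn(2n)$}\label{S:app}

We prove Lemma~\ref{L:conj} for $\eps=\pm1$. Here $(u,v)=-\eps(v,u)$, the
matrices $R(\beta)$ lie in $\g$, and
\[
R(\beta)v=(\beta,v)\,\alpha+\eps\,(\alpha,v)\,\beta .
\]
For $\so(n)$ we have $R(\alpha)=0$, and $(\alpha,X\alpha)=0$ for all $X\in\g$.
So in both cases admissibility means \eqref{E:adm} together with
$L_{-2}\in\C R(\alpha)$ and $(\alpha,L_1\alpha)=0$.

We may assume $(\tb,\tb)=0$. For $\spn(2n)$ this is automatic. For $\so(n)$ we
subtract $\frac12(\tb,\tb)\alpha$ from $\tb$, which does not change $h$. Put
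$U=\{\alpha,\tb\}^\perp$. Then $V=\C\alpha\oplus U\oplus\C\tb$ and
$\alpha^\perp=\C\alpha\oplus U$, and $h$ acts on the three summands by
$1,0,-1$. Therefore $L^\sharp$ is holomorphic if and only if the blocks of $L$
have orders at least
\[
\begin{pmatrix}0&-1&-2\\1&0&-1\\2&1&0\end{pmatrix}.
\]
This means that $L_k=0$ for $k<-2$ and that
\begin{enumerate}
\item $L_{-2}$ vanishes on $\alpha^\perp$ and has image in $\C\alpha$,
\item $L_{-1}$ is strictly upper block triangular,
\item $L_0$ preserves $\C\alpha$ and $\alpha^\perp$,
\item $L_1\alpha\in\alpha^\perp$.
\end{enumerate}
Condition (4) is $(\alpha,L_1\alpha)=0$. Condition (3) is
$L_0\alpha\in\C\alpha$, since an element of $\g$ preserving a subspace
preserves its orthogonal space.

An element of $\g$ vanishing on $\alpha^\perp$ has image in
$(\alpha^\perp)^\perp=\C\alpha$. So it is a multiple of $\alpha\alpha^t\sigma$,
and is zero in the case of $\so(n)$. Thus these elements form the space
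$\C R(\alpha)$, and (1) means $L_{-2}\in\C R(\alpha)$.

Finally, $R(\beta)$ is strictly upper block triangular for
$\beta\in\alpha^\perp$. Conversely, let $X\in\g$ be strictly upper block
triangular. As the form is non-degenerate on $U$, there is a $\beta\in U$ with
$Xv=(\beta,v)\alpha$ for $v\in U$. Then $X-R(\beta)$ vanishes on
$\alpha^\perp$, so $X=R(\beta+\nu\alpha)$ for some $\nu\in\C$. Hence (2) is the
condition on $L_{-1}$ in \eqref{E:adm}. \qed

\end{document}
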